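\documentclass[10pt,reqno,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[totalwidth=14cm,totalheight=22cm]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gram}{Gram}

\begin{document}

\title[Entire hypersurfaces of constant scalar curvature]
{Entire hypersurfaces of constant scalar curvature in Minkowski space: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bayard and Seppi proved that, wedges aside, each regular domain of $\R^{n,1}$ is the
domain of dependence of an entire spacelike hypersurface of any given constant negative
scalar curvature, and that this hypersurface is unique for continuous asymptotic data.
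We give a short proof. Beyond textbook material, it uses only the solvability of the
Dirichlet problem with constant boundary values on a bounded uniformly convex domain.
In a final, independent section we remove the continuity assumption from the uniqueness
statement and rule out wedges in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

A spacelike hypersurface of Minkowski space $\R^{n,1}$, $n\geq 2$, is \emph{entire} if it
is a graph over all of $\R^n$. Those of zero mean curvature are hyperplanes \cite{CY76},
but other curvature conditions allow many solutions, distinguished by their behaviour at
infinity. Bonsante, Seppi and Smillie classified the solutions of constant mean curvature
\cite{BSS2}, after work of Treibergs and Choi \cite{T,CT}, and the surfaces of constant
negative Gaussian curvature \cite{BSS}. For constant scalar curvature, Bayard treated two
special classes of asymptotic data \cite{Ba06,Ba09}, and the general existence theorem is
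due to Bayard and Seppi \cite{BS}. The purpose of this paper is to simplify the proof of
their theorem.

\subsection*{Asymptotic data}

Let $\varphi:\Sph^{n-1}\to\R\cup\{+\infty\}$ be lower semi-continuous, and suppose that
$F_\varphi=\{\varphi<+\infty\}$ has at least two points. Set
\[
V_\varphi(x)=\max_{y\in F_\varphi}\big(x\cdot y-\varphi(y)\big),\qquad
\D_\varphi=\{(x,t)\in\R^n\times\R\ |\ t>V_\varphi(x)\}.
\]
The maximum is attained by semi-continuity, and $V_\varphi$ is convex and $1$-Lipschitz.
The sets $\D_\varphi$ are the \emph{future regular domains}, and $\D_\varphi$ is a
\emph{wedge} when $F_\varphi$ has exactly two points. The \emph{domain of dependence}
$\D(\Sigma)$ of an entire spacelike hypersurface $\Sigma$ consists of the points that lie
on no inextensible causal curve disjoint from $\Sigma$.

\subsection*{Geometric formulation}

We prove the following statement, which is \cite[Theorem 1.1]{BS}.

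\begin{thm}[Existence and uniqueness]\label{thm main}
Fix $S<0$. If $F_\varphi$ has at least three points, then some entire spacelike
hypersurface $\Sigma$ of constant scalar curvature $S$ satisfies
$\D(\Sigma)=\D_\varphi$. If $\varphi$ is real-valued and continuous, there is only one
such hypersurface.
\end{thm}

\subsection*{Analytic formulation}

After a dilation we may assume $S=-1$. Let $A$ be the shape operator for the future unit
normal, and $H=\tr A$. By the Gauss equation the scalar curvature is $|A|^2-H^2$. The
conditions $S=-1$ and $H>0$ are therefore equivalent to
\begin{equation}\label{eq G}
G(A):=\tr A-\sqrt{1+|A|^2}=0 .
\end{equation}
A \emph{solution} will be a function whose graph is spacelike and satisfies \eqref{eq G}.
Up to scale, these are the admissible solutions of \cite[Theorem 1.3]{BS}.

\subsection*{About the hypotheses on $\varphi$}

The need for three points was known for $n\leq3$, and was left open for $n\geq 4$ in
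\cite[Remark 6.4]{BS}. The next result settles this question and extends uniqueness to
all $\varphi$. It is not used in the proof of Theorem \ref{thm main}.

\begin{thm}[General domains]\label{thm general}
The hypersurface of Theorem \ref{thm main} is unique for every lower semi-continuous
$\varphi$. Moreover, a wedge is never the domain of dependence of an entire spacelike
hypersurface whose scalar curvature has a negative upper bound.
\end{thm}

We do not treat the separate result \cite[Theorem 1.4]{BS} on non-constant curvature
functions.

\subsection*{Strategy of the proof}

As in \cite{T,Ba06,BS}, the solution is a limit of solutions of Dirichlet problems. In
\cite{BS} these are trapped between two entire barriers, each obtained from a substantial
theorem. The lower one is built from the surfaces of constant Gaussian curvature in
triangular cones \cite{BSS}. The upper one requires the existence and comparison theorems
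for constant mean curvature \cite{BSS2} and the splitting theorem \cite{CT}. The interior
estimates of Bayard \cite{Ba06} and Urbas \cite{Ur} then give convergence.

We use none of these results. We keep only the solvability of the Dirichlet problem on a
bounded domain (Theorem \ref{thm Dirichlet}), on which \cite{BS} also relies. We place
the boundary in a horizontal hyperplane and apply the maximum principle three times.
\begin{enumerate}
\item An explicit monomial in three affine functions keeps the solutions away from
$\partial\D_\varphi$ (Lemma \ref{lem barrier}).
\item The support function is bounded by its boundary values or by a dimensional
constant (Lemma \ref{lem C1}). In the limit this gives
\begin{equation}\label{eq key}
u-V_\varphi\leq 2n\sqrt{1-|Du|^2},
\end{equation}
which controls at once the height, the gradient and the domain of dependence.
\item The mean curvature, multiplied by a cut-off, is bounded (Lemma \ref{lem C2}).
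\end{enumerate}
Uniqueness for continuous $\varphi$ comes from Dini's theorem.

The simplification lies mainly in the first two steps. The idea of working with three
lightlike hyperplanes at a time is from \cite{BS}, and our monomial is a barrier in the
style of Hopf's lemma. The operator $L$ below is that of Cheng and Yau \cite{CY77}, and
the identities we need for it are classical. The third step is a version of the estimate
of Urbas \cite{Ur}, with a case distinction of the kind used there and in \cite{SUW}. It
is shortened by working with the mean curvature, through a Jacobi inequality similar to
those used in the Euclidean setting in \cite{SY,QY}.

\section{Spacelike hypersurfaces and regular domains}

We write $\langle(x,t),(x',t')\rangle=x\cdot x'-tt'$. A function $u$ is \emph{spacelike}
if $|Du|<1$. The inextensible causal curves are the curves $t\mapsto(x(t),t)$, $t\in\R$,
with $|x'|\leq 1$. We use freely the elementary fact that isometries preserving the time
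orientation permute the entire spacelike hypersurfaces, as well as the future regular
domains.

An affine function is \emph{null} if it equals $-\langle\cdot,\xi\rangle$ up to an
additive constant, for a future lightlike vector $\xi$. Thus $\D_\varphi$ is the set
where all the null functions
\[
\ell_y(x,t)=t-x\cdot y+\varphi(y),\qquad y\in F_\varphi,
\]
are positive. From now on we write $V$ for $V_\varphi$.

\subsection{Products}

\begin{lem}\label{lem reduction}
It suffices to prove the existence part of Theorem \ref{thm main}, in all dimensions,
when
\begin{equation}\label{eq proper}
V\geq 0\qquad\text{and}\qquad V(x)\to+\infty\ \text{ as }|x|\to\infty .
\end{equation}
\end{lem}

\begin{proof}
Let $P$ be the span of the vectors $(y,1)$, $y\in F_\varphi$, and choose a basis
$\xi_0,\dots,\xi_{n'}$ of $P$ among them. Three points of a sphere are never collinear,
so $n'\geq2$. The vector $\sum\xi_j$ is timelike. After an isometry, it is vertical and
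$P=\R^{n',1}$. Then $V$ depends only on the first $n'$ variables. If $\Sigma'$ solves the
problem in $\D_\varphi\cap P$, then $\Sigma'\times\R^{n-n'}$ has the same scalar
curvature. Its domain of dependence is $\D_\varphi$, because inextensible causal curves
of $\R^{n,1}$ project onto those of $P$.

So we may assume $n'=n$. Now $\xi_j=c_j(y_j,1)$, where $c_j>0$, the points
$y_j\in F_\varphi$ are affinely independent, and $\sum c_jy_j=0$. The origin is interior
to their convex hull, so $V$ tends to $+\infty$. A vertical translation gives $V\geq0$.
\end{proof}

\subsection{Domains of dependence}

\begin{lem}\label{lem domain}
Assume $V\geq 0$. If an entire spacelike function $u>V$ satisfies \eqref{eq key}, then
its graph $\Sigma$ has $\D(\Sigma)=\D_\varphi$.
\end{lem}

\begin{proof}
If $p\notin\D_\varphi$, then $\ell_y(p)\leq0$ for some $y$. The function $\ell_y$ is
constant on the line through $p$ directed by $(y,1)$, so this line misses $\Sigma$.

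Now suppose that an inextensible causal curve $(x(t),t)$ lies in $\D_\varphi$ at time
$t_0$ and misses $\Sigma$. Since $u>0$, it is below $\Sigma$ for $t\leq 0$, hence for all
$t$. The function $t-V(x(t))$ is non-decreasing, so for $t\geq t_0$,
\[
u(x(t))-V(x(t))>t-V(x(t))\geq t_0-V(x(t_0))>0 .
\]
By \eqref{eq key}, $|Du(x(t))|$ stays below a constant smaller than $1$ for $t\geq t_0$.
Hence $t-u(x(t))\to+\infty$, which is impossible for a curve below $\Sigma$.
\end{proof}

\section{The scalar curvature equation}

\subsection{Ellipticity and the Dirichlet problem}

The graph of a spacelike function $u$ has metric $g=I-Du\otimes Du$ and future unit normal
\[
N=\nu\,(Du,1),\qquad \nu=(1-|Du|^2)^{-1/2}.
\]
In a suitable orthonormal frame, $A=\nu\,g^{-1/2}D^2u\,g^{-1/2}$. We write $G[u]$ for
$G(A)$. On the space of all symmetric matrices, $G$ is concave and its gradient
$I-A/\sqrt{1+|A|^2}$ is positive definite. So $G[u]$ is elliptic and concave in $D^2u$,
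for all spacelike $u$.

In particular $G[u]\leq G[v]$ at an interior local maximum of $u-v$. Constant functions
have $G<0$, and so do the hyperboloids $\psi_z(x)=\sqrt{n^2+|x-z|^2}$, for which
$A=I/n$. Therefore:
\begin{equation}\label{eq no max}
\text{if $G[u]\geq0$, then neither $u$ nor $u-\psi_z$ has an interior local maximum.}
\end{equation}

The following is the case of constant curvature in \cite[Theorem 1.1]{Ur}, which extends
results of Delano\"e \cite{De} and Bayard \cite{Ba03} in low dimensions.

\begin{thm}\label{thm Dirichlet}
Let $\Omega\subset\R^n$ be a bounded, smooth, uniformly convex domain, and let
$f\in C^\infty(\overline\Omega)$ be spacelike and uniformly convex on $\overline\Omega$.
There is a solution $u\in C^4(\overline\Omega)\cap C^\infty(\Omega)$, spacelike on
$\overline\Omega$, with $u=f$ on $\partial\Omega$.
\end{thm}

We need only constant boundary values. They are obtained by taking for $f$ a constant
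plus a small multiple of a uniformly convex defining function of $\Omega$.

\subsection{Some formulae}

Let $X$ be the position vector on the graph. Indices denote components and covariant
derivatives in an orthonormal frame $(e_i)$. At the point considered we take
$A=(h_{ij})$ diagonal, with eigenvalues $\lambda_i$. Recall that $X_{ij}=h_{ij}N$, that
$N_i=\sum_jh_{ij}e_j$, that $h_{ijk}$ is totally symmetric, and that Simons' identity
reads
\[
\Delta A=\nabla^2H+|A|^2A-HA^2
\]
(see \cite{CY76}). For a solution, set
\[
T_i=H-\lambda_i>0,\qquad
Lf=H\Delta f-\sum_{i,j}h_{ij}f_{ij}=\sum_iT_if_{ii},\qquad
Q=\sum_iT_i\lambda_i^2 .
\]
We have $\sum_i T_i=(n-1)H$. The equation $H^2-|A|^2=1$ and its derivative become
\begin{equation}\label{eq first}
\sum_jT_j\lambda_j=1,\qquad \sum_jT_jh_{jji}=0 .
\end{equation}

\begin{lem}\label{lem formulae}
Let $p\in\R^{n,1}$ and $w=-\langle X-p,N\rangle$. On the graph of a solution,
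\[
LX=N,\qquad Lw=Qw-1,\qquad LH=|\nabla A|^2-|\nabla H|^2+QH-|A|^2,\qquad Q\geq\frac1{2n}.
\]
\end{lem}

\begin{proof}
The first two identities follow from \eqref{eq first}, since $X_{jj}=\lambda_jN$ and
\[
w_{jj}=-\sum_ih_{jji}\langle X-p,e_i\rangle-\lambda_j+\lambda_j^2w .
\]
Applying $\Delta$ to $H^2-|A|^2=1$ and using Simons' identity gives
\[
LH=|\nabla A|^2-|\nabla H|^2+|A|^4-H\tr A^3 .
\]
This is the third identity, because $QH=(1+|A|^2)|A|^2-H\tr A^3$. Finally,
$Q\geq(H-|A|)|A|^2=|A|^2/(H+|A|)\geq H/(2n)$, and $H\geq1$.
\end{proof}

\section{Existence of entire solutions}

Throughout this section $F_\varphi$ has at least three points and \eqref{eq proper} holds.

\subsection{The barrier}

Let $a,b,c$ be null functions whose vectors $\xi_1,\xi_2,\xi_3$ are pairwise
non-proportional. Multiplying them by positive constants, we normalise
$\langle\xi_i,\xi_j\rangle=-1$ for $i\neq j$. The Gram determinant of the three vectors
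is then $-2$.

\begin{lem}\label{lem barrier}
For every $M\geq1$ there is $\delta>0$ with the following property. Let
$\Sigma\subset\{a,b,c>0\}$ be a compact spacelike hypersurface with boundary, of scalar
curvature $-1$, such that $a+b+c>2M$ on $\partial\Sigma$. Then $a>\delta$ at every point
of $\Sigma$ where $(1+b)(1+c)\leq M$.
\end{lem}

\begin{proof}
Set $k=(2M+3)^2$, $\delta=1/(2kM^k)$ and $(f_1,f_2,f_3)=(a+\delta,1+b,1+c)$. We work at a
minimum point of $f_1(f_2f_3)^k$ on $\Sigma$. If the conclusion fails, the minimum is at
most $2\delta M^k=1/k$. Since $f_1\geq\delta$ and $f_2,f_3\geq1$, we get $f_2f_3\leq2M$
and $kf_1\leq1$. Using $f_2+f_3\leq 1+f_2f_3$, we obtain
\begin{equation}\label{eq small}
kf_1+f_2+f_3\leq 2M+2 .
\end{equation}
In particular $a+b+c\leq2M$, so the point is interior.

Put $\zeta_j=\xi_j/f_j$. The function $\log f_1+k\log f_2+k\log f_3$ is critical along
$\Sigma$, so
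\[
\zeta_1+k\zeta_2+k\zeta_3=\rho N,\qquad\text{where }\ \rho>0\ \text{ and }\
\rho^2=\frac{2k\,(kf_1+f_2+f_3)}{f_1f_2f_3}.
\]
Its Hessian on $\Sigma$ is non-negative. Writing $v_j$ for the tangential part of
$\zeta_j$, this means
\[
\rho A\ \geq\ v_1\otimes v_1+k\,v_2\otimes v_2+k\,v_3\otimes v_3 .
\]
The function $\sigma_2=\sum_{i<j}\lambda_i\lambda_j$ is monotone on non-negative
matrices. Dropping the last term, we get $\rho^2\sigma_2(A)\geq k\Gram(v_1,v_2)$. On the
other hand,
\[
-\rho^2\Gram(v_1,v_2)=\Gram(\zeta_1,\zeta_2,\rho N)
=k^2\Gram(\zeta_1,\zeta_2,\zeta_3)=-\frac{2k^2}{(f_1f_2f_3)^2}.
\]
Consequently
\[
1=2\sigma_2(A)\geq\frac{4k^3}{\rho^4(f_1f_2f_3)^2}=\frac{k}{(kf_1+f_2+f_3)^2},
\]
which contradicts \eqref{eq small} and the choice of $k$.
\end{proof}

\subsection{Construction of approximate solutions}

For each large integer $m$, choose a smooth uniformly convex domain $\omega_m$ with
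\[
\{V\leq m-1/m\}\subset\omega_m\subset\overline{\omega}_m\subset\{V<m\}.
\]
This is possible because the first set is compact and convex and the last is an open
neighbourhood of it. Let $\Omega_m$ be the open $m$-neighbourhood of $\omega_m$, which is
again smooth and uniformly convex. Its boundary points are
\begin{equation}\label{eq boundary}
x=z+m\theta,\qquad z\in\partial\omega_m,
\end{equation}
where $\theta$ is the outer unit normal both of $\omega_m$ at $z$ and of $\Omega_m$ at $x$.

By Theorem \ref{thm Dirichlet} there is a solution $u_m$ on $\overline\Omega_m$ with
$u_m=2m$ on $\partial\Omega_m$. Let $\Sigma_m$ be its graph. Since $V<2m$ on
$\partial\Omega_m$, each $\ell_y$ is positive on $\partial\Sigma_m$. A null function has
no critical point on a spacelike hypersurface, so each $\ell_y$ is positive on all of
$\Sigma_m$. That is, $u_m>V$.

\subsection{The $C^1$ estimate}

\begin{lem}\label{lem C1}
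On $\{V\leq m-1/m\}$ we have $u_m-V-1/m\leq2n\sqrt{1-|Du_m|^2}$.
\end{lem}

\begin{proof}
Fix $x_0$ in this set, and let $t_0=V(x_0)+1/m$ and $p=(x_0,t_0)$. On $\Sigma_m$, consider
\[
w=-\langle X-p,N\rangle=\nu\,\big(u_m-t_0-Du_m\cdot(x-x_0)\big).
\]
The claim is that $w\leq2n$ at $x_0$, and we prove this inequality everywhere. At an
interior maximum of $w$, Lemma \ref{lem formulae} gives $w\leq1/Q\leq2n$. It remains to
consider a boundary point $x=z+m\theta$, where $Du_m=\mu\theta$ for some $\mu\in(-1,1)$.

By \eqref{eq no max}, $u_m\leq2m$. The closed ball $\overline B(z,m)$ lies in
$\overline\Omega_m$, and $\psi_z$ is constant on its boundary. By \eqref{eq no max}
again, the maximum of $u_m-\psi_z$ over this ball is attained at $x$. Differentiating in
the direction $\theta$ gives $\mu\geq m/\sqrt{n^2+m^2}$. Thus $\mu>0$ and
$\sqrt{1-\mu^2}\leq n/m$.

Since $V$ is $1$-Lipschitz, $\overline B(x_0,m-t_0)\subset\omega_m$. By convexity
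$\theta\cdot(z-x_0)\geq m-t_0$, that is, $\theta\cdot(x-x_0)\geq2m-t_0$. As $t_0\geq0$,
we conclude that
\[
w(x)\leq(2m-t_0)\,\frac{1-\mu}{\sqrt{1-\mu^2}}\leq 2m\sqrt{1-\mu^2}\leq2n .\qedhere
\]
\end{proof}

\subsection{The $C^2$ estimate}

\begin{lem}\label{lem C2}
Let $u$ be a smooth solution on the closure of a bounded open set $U$, with $u\geq R$ on
$\partial U$. Suppose that $|R|$, $|x|$, $|u|$ and $\nu$ are at most $M$ on
$\overline U$. Then $|A|\leq C(n,M)$ on $\{u\leq R-1\}$.
\end{lem}

\begin{proof}
It suffices to bound $H$. By \eqref{eq first}, $HH_i=\sum_j\lambda_jh_{jji}$. The
Cauchy--Schwarz inequality gives
\[
H^2H_i^2\leq\Big(\lambda_i^2+\frac13\sum_{j\neq i}\lambda_j^2\Big)
\Big(h_{iii}^2+3\sum_{j\neq i}h_{jji}^2\Big).
\]
The first factor is at most $(H^2+2\lambda_i^2)/3$. By the symmetry of $h_{ijk}$, the sum
over $i$ of the second factors is at most $|\nabla A|^2$. Therefore
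\begin{equation}\label{eq Jacobi}
|\nabla A|^2-|\nabla H|^2\geq\sum_i\frac{2(H^2-\lambda_i^2)}{H^2+2\lambda_i^2}\,H_i^2
=\sum_i\gamma_iT_i\frac{H_i^2}{H},\qquad
\gamma_i:=\frac{2H(H+\lambda_i)}{H^2+2\lambda_i^2}>0 .
\end{equation}
The inequality $\gamma_i\geq4/3$ is equivalent to $(H-\lambda_i)(H+4\lambda_i)\geq0$, so
it holds whenever $\lambda_i\geq-H/4$.

Consider the cut-off
\[
\eta=\tfrac12\langle X,X\rangle+(M^2+2)\big(R-\tfrac12-u\big).
\]
It is negative on $\partial U$ and at least $1$ on $\{u\leq R-1\}$, which we may assume
non-empty. By Lemma \ref{lem formulae}, $L\eta=(n-1)H+\langle X,N\rangle-(M^2+2)\nu$. So
there is $K=K(n,M)\geq2$ with
\[
\eta\leq K,\qquad|\nabla\eta|\leq K,\qquad L\eta\geq H-K .
\]
Let $\beta=2K$. The function $\eta^\beta H$ has an interior maximum on $\{\eta>0\}$, and
it suffices to bound $\eta H$ at that point. There $H_i/H=-\beta\eta_i/\eta$. By Lemma
\ref{lem formulae}, \eqref{eq Jacobi} and $1+1/\beta\leq4/3$,
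\begin{align*}
0\geq L\log(\eta^\beta H)
&=\frac{LH}{H}-\Big(1+\frac1\beta\Big)\sum_iT_i\frac{H_i^2}{H^2}+\beta\frac{L\eta}{\eta}\\
&\geq\sum_iT_i\Big[\Big(\gamma_i-\frac43\Big)\frac{H_i^2}{H^2}+\lambda_i^2\Big]
-H+\beta\frac{L\eta}{\eta}.
\end{align*}
If $\eta H\leq5\beta K$ we are done. Otherwise $|H_i|/H\leq H/5$, and every square
bracket is non-negative: either $\gamma_i\geq4/3$, or
$\lambda_i^2\geq H^2/16\geq\frac43(H/5)^2$. Then $\beta L\eta\leq\eta H$, so
$2K(H-K)\leq KH$. This gives $H\leq2K$ and $\eta H\leq 2K^2$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of the existence part of Theorem \ref{thm main}]
The functions $u_m$ are $1$-Lipschitz. On any compact set they satisfy
$V<u_m\leq V+2n+1$ for large $m$, by Lemma \ref{lem C1}. So a subsequence converges
locally uniformly to a function $u\geq V$ on $\R^n$.

We claim that $u>V$. Given $x_0$, choose $y\in F_\varphi$ with $\ell_y(x_0,V(x_0))=0$,
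and two further points $y',y''$ of $F_\varphi$. Let $a,b,c$ be the normalised multiples
of $\ell_y,\ell_{y'},\ell_{y''}$. By \eqref{eq boundary}, the points of
$\partial\Sigma_m$ have the form $(z,m)+m(\theta,1)$ with $(z,m)\in\D_\varphi$. Since
$\xi_1+\xi_2+\xi_3$ is future timelike, the minimum of $a+b+c$ over $\partial\Sigma_m$
tends to $+\infty$. Meanwhile $(1+b)(1+c)$ stays bounded at the points $(x_0,u_m(x_0))$.
By Lemma \ref{lem barrier}, $a$ is bounded away from zero at these points for large $m$.
Hence $u(x_0)>V(x_0)$.

Now let $U=\{V<R\}$ with $R$ large. On the compact set $\overline U$, the functions
$u_m-V-1/m$ are eventually bounded below by a positive constant, so Lemma \ref{lem C1}
bounds $\nu$ uniformly. Since $u_m>R$ on $\partial U$, Lemma \ref{lem C2} bounds $|A|$,
and hence $D^2u_m$, uniformly on $\{V\leq R-2n-2\}$.

As $R$ is arbitrary, the concave equation \eqref{eq G} is locally uniformly elliptic
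along the sequence. The Evans--Krylov theorem \cite[Theorem 17.14]{GT} and the Schauder
estimates then bound all derivatives locally. Thus $u$ is a smooth entire solution. It
satisfies \eqref{eq key} by Lemma \ref{lem C1}, and Lemma \ref{lem domain} shows that the
domain of dependence of its graph is $\D_\varphi$.
\end{proof}

\section{Uniqueness}

\begin{proof}[Proof of the uniqueness part of Theorem \ref{thm main}]
Let $\varphi$ be continuous, and let the graph $\Sigma$ of $u$ have scalar curvature $-1$
and domain of dependence $\D_\varphi$. The functions
\[
f_r(y)=u(ry)-r+\varphi(y),\qquad y\in\Sph^{n-1},
\]
are continuous and decrease with $r$. They are positive because
$\Sigma\subset\D_\varphi$. Fix $y$ and $\varepsilon>0$. Along the lightlike line
$r\mapsto(ry,r-\varphi(y)+\varepsilon)$ we have
\[
\ell_z=r(1-y\cdot z)+\varphi(z)-\varphi(y)+\varepsilon .
\]
For large $r$ this is positive for all $z$: near $y$ by continuity of $\varphi$, and
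elsewhere because of the first term. So the line enters $\D_\varphi$ and must meet
$\Sigma$, which means that $f_r(y)=\varepsilon$ for some $r$. Hence $f_r\to0$ pointwise
as $r\to+\infty$, and uniformly by Dini's theorem.

We finish as in \cite{Ba06}. Since $u\to+\infty$, it has a minimum, where $H\geq0$. As
$H^2\geq1$ everywhere, $H$ is positive and $u$ is a solution. If $v$ is a second such
function, then $u-v$ tends to $0$ at infinity. Linearising $G$ along the segment from $v$
to $u$ shows that $u-v$ solves a linear elliptic equation with no term of order zero. By
the maximum principle, $u=v$.
\end{proof}

This completes the proof of Theorem \ref{thm main}.

\section{General domains and finiteness conditions}

Theorem \ref{thm general} follows from a comparison principle analogous to
\cite[Theorem 2.1]{BSS2}, which concerns mean curvature. As there, we study the
Lorentzian distance between two hypersurfaces, after bounding it by means of hyperboloids
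(compare \cite[Lemma 2.3]{BSS2}). We double the variables as in \cite{CIL}, and we
recentre an almost maximising pair by an isometry, a device familiar from
pseudo-hyperbolic geometry \cite{SST}.

\begin{lem}\label{lem hyperboloid}
Let $\Sigma$ be the graph of an entire spacelike function $u$ with $G[u]\geq0$. If
$(z,t)\in\D(\Sigma)$, then $u\leq t+\psi_z$.
\end{lem}

\begin{proof}
Each lightlike line through $(z,t)$ crosses $\Sigma$ and stays strictly above it
afterwards. By compactness of $\Sph^{n-1}$, we have $u(x)<t+|x-z|<t+\psi_z(x)$ outside a
ball. Now apply \eqref{eq no max}.
\end{proof}

\begin{prop}\label{prop comparison}
Let $u,v$ be entire spacelike functions, with graphs $\Sigma_u,\Sigma_v$. If
$G[u]\geq0\geq G[v]$ and $\Sigma_v\subset\D(\Sigma_u)$, then $u\leq v$.
\end{prop}

\begin{proof}
Suppose not, and define $d>0$ by
\[
d^2=\sup\big\{(u(x)-v(y))^2-|x-y|^2\ \big|\ u(x)>v(y)\big\}.
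\]
Lemma \ref{lem hyperboloid} gives $d\leq n$. The number $d$ is the supremum of the
lengths of the future timelike segments from $\Sigma_v$ to $\Sigma_u$, so it is unchanged
by isometries preserving the time orientation. Given a small $\varepsilon>0$, choose such
a segment of squared length at least $d^2-\varepsilon^2$, and move it onto the vertical
axis by an isometry. We still write $u,v$ for the resulting functions, which now depend
on $\varepsilon$.

On the set $\{|x|,|y|\leq d/4\}$ we have $u(x)>v(y)$. Let $(x,y)$ maximise
\[
(u(x)-v(y))^2-|x-y|^2-\varepsilon\big(|x|^2+|y|^2\big)
\]
on this set. Comparison with $(0,0)$ gives $|x|^2+|y|^2\leq\varepsilon$. So the maximum
is interior, and $\tau:=u(x)-v(y)$ tends to $d$ as $\varepsilon\to0$. The first-order
conditions
\[
\tau Du(x)=x-y+\varepsilon x,\qquad \tau Dv(y)=x-y-\varepsilon y
\]
show that both gradients tend to $0$. The second-order condition implies, for all
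$\xi,\zeta\in\R^n$,
\begin{equation}\label{eq second}
\tau\big(D^2u(x)(\xi,\xi)-D^2v(y)(\zeta,\zeta)\big)
\leq|\xi-\zeta|^2+\varepsilon\big(|\xi|^2+|\zeta|^2\big).
\end{equation}

Taking $\zeta=0$ bounds $D^2u(x)$ from above, and hence the mean curvature of $\Sigma_u$
at $x$. Since $G[u]\geq0$ forces $|A|\leq H$, the matrix $D^2u(x)$ is bounded. Along a
sequence $\varepsilon\to0$ it converges to a matrix $B$ with $G(B)\geq0$. In particular
$B\neq0$. Let $s=(|B|+1/d)^{-1}$ and take $\xi=\zeta+sB\zeta$ in \eqref{eq second}. We
obtain
\[
D^2v(y)\geq B(I+sB)^2-\frac{s^2}{d}B^2-o(1)I\geq B+sB^2-o(1)I .
\]
By ellipticity, $0\geq\liminf G[v](y)\geq G(B+sB^2)>G(B)\geq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm general}]
After a dilation, consider an entire graph $\Sigma_u$ of scalar curvature at most $-1$
whose domain of dependence is a future regular domain. Then $H$ never vanishes, so either
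$G[u]\geq0$ or $G[-u]\geq0$ on all of $\R^n$. In the second case, Lemma
\ref{lem hyperboloid} applies to $-u$ and the point $(0,-t)$ for all large $t$. It gives
$u(0)\geq t-n$, which is absurd. So $G[u]\geq0$, with equality if the scalar curvature is
$-1$. Uniqueness now follows by applying Proposition \ref{prop comparison} twice.

If $\D(\Sigma_u)$ were a wedge, we could assume it to be $\{t>|x_1|\}$. For $r>0$, the
graph of $v=\sqrt{r^2+x_1^2}$ lies in this wedge. It has $H=|A|$, so $G[v]<0$.
Proposition \ref{prop comparison} gives $u(0)\leq r$ for every $r>0$, whereas $u(0)>0$.
\end{proof}

\end{document}
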